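\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\Sp}{\mathsf{S}_p}
\newcommand{\Sc}{\mathsf{S}_c}
\newcommand{\Ip}{\mathsf{I}_p}
\newcommand{\Ic}{\mathsf{I}_c}
\newcommand{\Ep}{\mathsf{E}_p}
\newcommand{\Ec}{\mathsf{E}_c}
\newcommand{\Cc}{\mathsf{C}}
\newcommand{\hh}{\bar h}
\newcommand{\ii}{\bar I}
\newcommand{\CN}{\mathcal{CN}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defi}{Definition}
\allowdisplaybreaks

\title{The Gaussian Causal Cognitive Interference Channel with Arbitrarily Correlated Noises: Capacity Region to within 4.5 Bits for All Channel Gains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the two-user Gaussian Causal Cognitive Interference Channel (GCCIC), a full-duplex cognitive source overhears a primary source in noise. Cardone, Tuninetti and Knopp determined its capacity region to within $5$ bits per user for symmetric gains and independent noises. This paper removes both assumptions. An explicit region is shown to be within $4.5$ bits per user of the capacity region for all complex channel gains and every correlation matrix of the three noises, singular ones included.

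Noise correlation changes the capacity by an unbounded amount. A cognitive source that overhears only noise can attain the generalized degrees of freedom of non-causal cognition, and with fully correlated noises it can double the prelog. The converse uses a new genie. The transmission strategy uses linear hashes, which let the cognitive destination cancel noise and interference without decoding either one.
\end{abstract}

\section{Introduction}
In the Causal Cognitive Interference Channel (CCIC), a {\it primary} source PTx and a {\it cognitive} source CTx send independent messages over a shared band to their destinations, PRx and CRx. Each symbol of the CTx may depend on everything it has overheard so far.

What the CTx overhears is the sum of the primary signal and a noise. That noise is correlated with the noises at the destinations when the nodes share an external disturbance, and also when the CTx receives output feedback. The CTx can then help in two ways, by relaying the primary signal and by relaying noise. This paper determines, to within a constant, what the two achieve together.

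\subsection{Related past work}
\subsubsection{IC with source cooperation}
The Gaussian Interference Channel (IC) is understood to within $1$ bit both without cooperation \cite{etw} and with non-causal cognition \cite{rini}. Constant gaps are also known for the sum-capacity with two equally strong in-band cooperation links \cite{pv}, and for the capacity region with out-of-band conferencing \cite{wt}. For the GCCIC, \cite{ctks} obtained a gap of $2$ bits in a range of gains that essentially leaves out weak interference at both destinations. All these results assume independent noises.

The closest work is that of Cardone, Tuninetti and Knopp \cite{ctk}. They derived bounds on $2R_p+R_c$ and $R_p+2R_c$ and used them to characterize the symmetric GCCIC to within $5$ bits \cite[Theorem 2]{ctk}. Their bounds allow the noises at the CTx and the CRx to be correlated, but require the noise at the PRx to be independent of both. Their gap is proved for mutually independent noises and a full-rank channel matrix.

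\subsubsection{IC with output feedback}
Constant gaps are known for perfect feedback to both sources \cite{st}, for all perfect-feedback configurations of the symmetric channel \cite{sahai}, and for noisy feedback from the intended destinations \cite{quintero}. Feedback is a special form of noise correlation, in which the correlation is tied to the gains.

\subsubsection{Correlated noises}
The three-node relay channel with correlated noises is solved to within a constant \cite{zy}, but noisy network coding can lose an unbounded amount with four nodes \cite{zy2}. Modulo quantization for relaying under correlated noises is studied in \cite{gdy}. Gastpar, Lapidoth, Steinberg and Wigger \cite{glsw} showed that fully correlated noises can double the prelog of the IC when both sources have perfect feedback. We know of no constant gap result for the GCCIC with general noise correlation.

\subsection{Contributions}
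\begin{enumerate}
\item We give an outer bound that holds for every noise correlation (Theorem~\ref{th:outer}).
\item We design a strategy (Theorem~\ref{th:inner}) that achieves this bound to within $4.5$ bits per user, with no assumption on gains, phases or correlations (Theorem~\ref{th:gap}).
\item We show that the correlation cannot be absorbed into the constant, even within the model of \cite{ctk} (Corollaries~\ref{cor:gdof} and~\ref{cor:rank}).
\end{enumerate}
We do not claim that $4.5$ is optimal. For independent noises, \cite{ctks,ctk} give gaps of $1$ or $2$ bits in some regimes.

\subsection{Paper organization}
Section~\ref{sec:model} gives the model and Section~\ref{sec:outer} the outer bound. Section~\ref{sec:gap} contains the inner bound, the gap computation and two consequences. Section~\ref{sec:concl} concludes. The coding theorem and the case of perfect correlation are proved in the Appendix.

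\subsection{Notation}
The subscripts $p$, $c$ and $f$ refer to the primary pair, the cognitive pair and the observation of the CTx. Logarithms are in base $2$, $[x]^+=\max\{0,x\}$, and $[a:b]=\{a,\dots,b\}$. Complex Gaussian variables are circularly symmetric.

\section{System Model}\label{sec:model}
\subsection{The Gaussian noise channel}
The outputs at the PRx, the CRx and the CTx are
\begin{align*}
Y_p&=h_{pp}X_p+h_{pc}X_c+Z_p,\\
Y_c&=h_{cc}X_c+T_p,\qquad T_p:=h_{cp}X_p+Z_c,\\
F&=h_fX_p+Z_f .
\end{align*}
The gains are arbitrary complex numbers. We write $\Sp=|h_{pp}|^2$, $\Sc=|h_{cc}|^2$, $\Ip=|h_{cp}|^2$, $\Ic=|h_{pc}|^2$ and $\Cc=|h_f|^2$. The vector $(Z_p,Z_c,Z_f)$ is Gaussian and i.i.d.\ over time. It has unit variances and arbitrary correlations.

The messages $W_p$ and $W_c$ are independent and uniform, with rates $R_p$ and $R_c$. In a code of length $N$, the symbol $X_{p,i}$ is a function of $W_p$, and $X_{c,i}$ is a function of $(W_c,F^{i-1})$. Each input has average power at most $1$. The capacity region is the closure of the set of rate pairs for which both error probabilities can be made to vanish.

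\begin{defi}
An outer bound $\mathcal O$ is achievable to within $g$ bits if $([R_p-g]^+,[R_c-g]^+)$ is in the capacity region for every $(R_p,R_c)\in\mathcal O$.
\end{defi}

\subsection{Effective channel parameters}
For $k\in\{p,c\}$ let $\rho_k=\mathbb E[Z_kZ_f^*]$ and $\sigma_k^2=1-|\rho_k|^2$. Then $N_k:=Z_k-\rho_kZ_f$ has variance $\sigma_k^2$ and is independent of $Z_f$. The error probability at destination $k$ depends on the noises only through the law of $(Z_f,N_k)$. We may therefore take $N_p$ and $N_c$ to be independent. With $a_k=h_{kp}-\rho_kh_f$,
\begin{equation}\label{eq:G}
Y_k=G_k+h_{kc}X_c+\rho_kF,\qquad G_k:=a_kX_p+N_k .
\end{equation}
The signal-to-noise ratio of $X_p$ in the pair $(F,G_k)$ is
\[
\mathsf E_k:=\Cc+|a_k|^2/\sigma_k^2 .
\]
Let $\lambda=\rho_p^*h_{pc}$, and define
\begin{align*}
\kappa_0&=\frac{h_{cp}h_f^*+\rho_c}{1+\Cc+\sigma_p^2},&\nu_0&=1+\Ip-(1+\Cc+\sigma_p^2)|\kappa_0|^2,\\
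\kappa_1&=\rho_c,&\nu_1&=1-|\rho_p\rho_c|^2,\\
\delta_j&=h_{cc}-\kappa_j\lambda,&\Gamma_j&=\frac{|\delta_j|^2}{\nu_j(1+\Ic)},\qquad j\in\{0,1\}.
\end{align*}
We use the conventions $0/0=0$ and $x/0=\infty$ for $x>0$. All proofs assume $|\rho_p|,|\rho_c|<1$, except in Appendix~\ref{app:sing}, which removes this assumption.

Under the {\it reference law}, $X_p,X_c\sim\CN(0,1)$ and an auxiliary noise $Q\sim\CN(0,\sigma_p^2)$ are independent of each other and of the channel noises. The symbols $\Var$ and $\Cov$, and all single-letter information quantities, refer to this law. Direct computation gives
\begin{align}
\Var\big(T_p-\kappa(F+Q)\big)&=\nu_0+(1+\Cc+\sigma_p^2)|\kappa-\kappa_0|^2,\label{eq:nu0}\\
T_p-\kappa_1(F+Q)&=a_cX_p+(N_c-\rho_cQ),\qquad \Var(N_c-\rho_cQ)=\nu_1.\label{eq:nu1}
\end{align}
Since $N_c$ is independent of $(X_p,F,Q)$, both $\nu_0$ and $\nu_1$ are at least $\sigma_c^2$.

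\begin{lemma}\label{lem:alg}
We have $\Ip\le\Ec$ and $\Gamma_1\le(1+\Ec)(1+\Gamma_0)$.
\end{lemma}
\begin{IEEEproof}
The first claim is the Cauchy--Schwarz inequality applied to $h_{cp}=\sigma_c(a_c/\sigma_c)+\rho_ch_f$. For the second, \eqref{eq:nu0} and \eqref{eq:nu1} give
\[
\nu_0+|\kappa_1-\kappa_0|^2\le\nu_1+|a_c|^2\le\nu_1(1+\Ec).
\]
Since $\delta_1=\delta_0+(\kappa_0-\kappa_1)\lambda$, Cauchy--Schwarz gives $|\delta_1|^2\le\nu_1(1+\Ec)(|\delta_0|^2/\nu_0+\Ic)$. Divide by $\nu_1(1+\Ic)$.
\end{IEEEproof}

\section{Outer bounds on the capacity region for the GCCIC}\label{sec:outer}
The bound involves two parameters. The first, $u$, is the entropy that the CTx adds at the PRx. The second, $q$, is the entropy that the PTx gives up in the pair $(F,G_c)$.

\begin{theorem}\label{th:outer}
The capacity region is contained in the set $\mathcal O$ of non-negative pairs $(R_p,R_c)$ that satisfy, for some $u,q\ge0$,
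\begin{subequations}\label{eq:O}
\begin{align}
R_p&\le A_1:=\log(1+\Ep),\label{o1}\\
R_p+q&\le A_2:=\log(1+\Ep+\Ec),\label{o2}\\
R_p+u&\le A_3:=1+\log(1+\Sp+\Ic),\label{o3}\\
R_p+u+q&\le A_4:=1+\log\big(\Sp+(1+\Ic)(1+\Ec)\big),\label{o4}\\
R_c&\le A_5:=\log(1+\Sc),\label{o5}\\
R_c-q&\le A_6:=2\log\big(1+\sqrt{\Sc/(1+\Ip)}\big),\label{o6}\\
R_c-u&\le A_7:=\log(1+\Gamma_1),\label{o7}\\
R_c-u-q&\le A_8:=1+2\log\big(1+\sqrt{\Gamma_0}\big).\label{o8}
\end{align}
\end{subequations}
\end{theorem}

Eliminating $u$ and $q$, and using $A_2\ge A_1$ and $A_4\ge A_3$, shows that $\mathcal O$ is the polygon
\begin{equation}\label{eq:poly}
\begin{aligned}
R_p&\le\min\{A_1,A_3\},\qquad R_c\le A_5,\\
R_p+R_c&\le\min\{A_2+A_6,\ A_3+A_7,\ A_4+A_6,\ A_4+A_8\},\\
2R_p+R_c&\le A_2+A_3+A_8,\\
R_p+2R_c&\le A_4+A_6+A_7 .
\end{aligned}
\end{equation}
The last two lines are the counterparts of the weighted bounds in \cite[Theorem 1]{ctk}. The proof there rests on Markov chains that need $Z_p$ to be independent of $(Z_c,Z_f)$. The main new step below is \eqref{o8}.

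\begin{IEEEproof}
Fix a code of length $N$. In this proof each signal stands for its length-$N$ sequence. We write $\ii$ for mutual information divided by $N$. We write $\hh$ for differential entropy divided by $N$, minus $\log(\pi e)$ for each sequence in the argument. We omit the vanishing terms from Fano's inequality.

If the symbols of a sequence can be predicted from its past and from the conditioning with average squared error at most $s$, then $\hh\le\log s$. We use linear predictors designed for the reference law. When the error involves only one input and the current noises, its average power is at most its reference value. When it involves both inputs, we use Minkowski's inequality. In particular, $X_p$ can be predicted from $(F,G_c)$ with error power at most $1/(1+\Ec)$.

Define
\[
u:=\hh(Y_p|W_p),\qquad q:=\log(1+\Ec)-\ii(W_p;F,G_c).
\]
Both are non-negative. The sequences $(W_p,F,G_p,G_c)$ are jointly independent of $W_c$. Also
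\begin{equation}\label{eq:hFG}
\hh(F,G_c)=\log\big(\sigma_c^2(1+\Ec)\big)-q,\qquad \det\Cov(F,G_c)=\sigma_c^2(1+\Ec).
\end{equation}

\paragraph*{Bounds \eqref{o1} and \eqref{o2}}
By \eqref{eq:G}, $Y_p$ is a function of $(W_c,F,G_p)$. Hence $R_p\le\ii(W_p;F,G_p)\le A_1$. Adding $G_c$ gives
\[
R_p\le\ii(W_p;F,G_c)+\ii(W_p;G_p|F,G_c)\le\log(1+\Ec)-q+\log\Big(1+\frac{|a_p|^2}{\sigma_p^2(1+\Ec)}\Big)\le A_2-q .
\]

\paragraph*{Bounds \eqref{o3} and \eqref{o4}}
We have $R_p+u\le\hh(Y_p)\le\log(1+2\Sp+2\Ic)\le A_3$. As in \cite{tt}, let $(\tilde F,\tilde G_c)$ be a copy of $(F,G_c)$ generated from $X_p$ with fresh noises. Then $Y_p-W_p-(\tilde F,\tilde G_c)$ is a Markov chain, so
\[
\hh(Y_p)\le\ii(W_p;\tilde F,\tilde G_c)+\hh(Y_p|\tilde F,\tilde G_c)\le\log(1+\Ec)-q+\log\Big(1+\frac{2\Sp}{1+\Ec}+2\Ic\Big)\le A_4-q .
\]

\paragraph*{Bounds \eqref{o5} and \eqref{o6}}
By causality, $\hh(Y_c|W_p,W_c)\ge0$. Hence $R_c\le\hh(Y_c|W_p)\le A_5$.

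Given $W_c$ and $F$, the input $X_c$ is known, so $\hh(Y_c,F|W_c)=\hh(F,G_c)$. Given $(W_c,F^{i-1})$, the output $Y_{c,i}$ determines $T_{p,i}$. Therefore
\[
\hh(F|Y_c,W_c)\le\log\Var(F|T_p)=\log\frac{\sigma_c^2(1+\Ec)}{1+\Ip}.
\]
Subtracting and using \eqref{eq:hFG} gives $\hh(Y_c|W_c)\ge\log(1+\Ip)-q$. Finally $\hh(Y_c)\le2\log(\sqrt{\Sc}+\sqrt{1+\Ip})$, and \eqref{o6} follows.

\paragraph*{Bound \eqref{o7}}
We have
\[
R_c\le\ii(W_c;Y_p,Y_c|W_p)=u+\hh(Y_c|Y_p,W_p)-\hh(Y_p,Y_c|W_p,W_c).
\]
The last entropy is at least $\hh(Z_p,Z_c)=\log\nu_1$. Up to a multiple of $X_p$, the signal $Y_c-\rho_c\rho_p^*Y_p$ equals $\delta_1X_c+(Z_c-\rho_c\rho_p^*Z_p)$. The noise in parentheses has variance $\nu_1$ and is independent of $Z_p$. Predicting $X_c$ from $h_{pc}X_c+Z_p$ gives $\hh(Y_c|Y_p,W_p)\le\log\big(\nu_1(1+\Gamma_1)\big)$.

\paragraph*{Bound \eqref{o8}}
Realize the noise $N_p$ as $\rho_pQ+\sigma_p^2Z'$. Here $Q\sim\CN(0,\sigma_p^2)$ and $Z'\sim\CN(0,1)$ are independent of each other and of $(Z_f,N_c)$. Give the CRx the two signals
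\[
F^\sharp=F+\lambda X_c+Q,\qquad S=h_{pc}X_c+Z'.
\]
Then
\begin{equation}\label{eq:three}
R_c\le\hh(F^\sharp,S)+\hh(Y_c|F^\sharp,S)-\hh(Y_c,F^\sharp,S|W_c).
\end{equation}

For the first term, the Markov chain $W_p-F-(F^\sharp,S)$ gives $\ii(W_p;F^\sharp,S)\le\log(1+\Cc)$. Consider the linear map with determinant $-1$ that takes $(F^\sharp,S)$ to
\[
\rho_pF^\sharp+\sigma_p^2S=Y_p-a_pX_p,\qquad F^\sharp-\rho_p^*S=h_fX_p+(Z_f+Q-\rho_p^*Z').
\]
The last noise has variance $2$, so $\hh(F^\sharp,S|W_p)\le u+1$. Thus
\[
\hh(F^\sharp,S)\le u+1+\log(1+\Cc).
\]

For the second term, write $Y_c-\kappa_0F^\sharp=\delta_0X_c+\big(T_p-\kappa_0(F+Q)\big)$ and predict $X_c$ from $S$. By \eqref{eq:nu0} and Minkowski's inequality,
\[
\hh(Y_c|F^\sharp,S)\le\log\nu_0+2\log(1+\sqrt{\Gamma_0}).
\]

For the third term, we argue as for \eqref{o6}:
\begin{align*}
\hh(Y_c,F^\sharp,S,F|W_c)&=\hh(F,G_c,Q,Z')=\log\big(\sigma_p^2\sigma_c^2(1+\Ec)\big)-q,\\
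\hh(F|Y_c,F^\sharp,S,W_c)&\le\log\Var(F|T_p,F+Q)=\log\frac{\sigma_p^2\sigma_c^2(1+\Ec)}{\nu_0(1+\Cc+\sigma_p^2)}.
\end{align*}
Hence $\hh(Y_c,F^\sharp,S|W_c)\ge\log\big(\nu_0(1+\Cc)\big)-q$. Substituting the three estimates into \eqref{eq:three} gives \eqref{o8}.

Every code therefore satisfies \eqref{eq:poly} up to the Fano terms, and we let $N\to\infty$.
\end{IEEEproof}

\section{The capacity region to within a constant gap}\label{sec:gap}
\begin{theorem}\label{th:gap}
For all complex channel gains and every correlation matrix of $(Z_p,Z_c,Z_f)$, the outer bound $\mathcal O$ in \eqref{eq:poly} is achievable to within $4.5$ bits.
\end{theorem}

\subsection{Transmission strategy and achievable rate region}
The CRx filters two consecutive blocks of its output and reads its message from a linear hash of the result. The filtered signal is a sum of terms, each known to one of the sources, plus a residual noise. Each source controls the hashes of its own terms, and these hashes add up to the message.

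There are two layers. In layer $0$, the CTx cancels the part of $T_p$ that it can estimate, and the rest acts as noise. In layer $1$, the PTx also removes its own contribution. It sends the hash of that contribution in advance, in the fine digits of its codeword. The CTx and the CRx can resolve those digits only jointly. By linearity, each of them can apply its own share of the correction. The PRx, meanwhile, uses the CTx as a quantize-and-forward relay.

Several ingredients have known origins. Combining linear hashes computed at separate nodes goes back to \cite{km}, and to \cite{pzek} for known interference. Amplified noise is forwarded modulo a lattice in \cite{bs}. Backward encoding is used in distributed decode--forward \cite{lkk}. The PRx decodes as in short-message noisy network coding \cite{hk}, with a correlation-dependent quantizer as in \cite{zy}. The private power follows \cite{etw}, and the analysis of the encoders follows the approach of \cite{yag}.

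Extend the reference law by splitting $X_p=U+U'$ and $X_c=V+V'$ into independent Gaussian parts, with
\[
\Var U'=\frac1{1+\Ec},\qquad \Var V'=P:=\min\Big\{\frac14,\frac1{1+\Ic}\Big\}.
\]
Let $\eta=(1+\Ic)P\le1$ and $\hat F=F+\lambda V'+Q$.

\begin{theorem}\label{th:inner}
Assume $|\rho_p|,|\rho_c|<1$. Let $w,r_0,r_1\ge0$ satisfy
\begin{subequations}\label{eq:I}
\begin{align}
r_0+r_1&<\log(3\Sc/4)-4&&\text{if }r_0+r_1>0,\label{i1}\\
r_0+r_1&<w+\log(1+\eta\Gamma_1)-5&&\text{if }r_0+r_1>0,\label{i2}\\
r_0&<\log\Big(1+\frac{3\Sc}{4(1+\Ip)}\Big)-2&&\text{if }r_0>0,\label{i3}\\
r_0&<w+\log(1+\eta\Gamma_0)-2&&\text{if }r_0>0,\label{i4}\\
0&<v:=I(U;F,G_c)-r_1-1&&\text{if }r_1>0.\label{i5}
\end{align}
\end{subequations}
Set $v=\infty$ if $r_1=0$. For an observation $O$, define
\[
\Phi(O)=\min\{I(X_p;O),\ v+I(X_p;O|U)\},\qquad \chi=\log\frac{1+\Ic}{1+\Ic P}-1-w .
\]
Then the capacity region contains the pair
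\[
R_p=\min\{\Phi(Y_p,\hat F,V),\ \Phi(Y_p)+[\chi]^+\},\qquad R_c=r_0+r_1 .
\]
\end{theorem}
\begin{IEEEproof}
See Appendices~\ref{app:hash} and~\ref{app:scheme}.
\end{IEEEproof}

\subsection{Constant gap characterization}
We now prove Theorem~\ref{th:gap}. Let $(R_p,R_c,u,q)$ satisfy \eqref{eq:O}, and let $\epsilon>0$. Put $r=[R_c-4.5]^+$ and choose
\begin{align*}
w&=u+\tfrac12-\log\eta+\epsilon,& q^\star&=\min\{q+1,\log(1+\Ec)\},\\
r_1&=\min\{r,[q^\star-2]^+\},& r_0&=r-r_1 .
\end{align*}
Since $\eta\le1$,
\begin{equation}\label{eq:w}
w+\log(1+\eta\Gamma_j)>u+\tfrac12+\log(1+\Gamma_j).
\end{equation}

\subsubsection{The cognitive rate}
Suppose $r>0$. Then \eqref{o5} gives $\Sc>21$, so $1+\Sc<\frac{3\sqrt2}{4}\Sc$. Together with \eqref{o5}, this proves \eqref{i1}. Condition \eqref{i2} follows from \eqref{o7} and \eqref{eq:w}.

Suppose $r_0>0$, so that $r_0\le R_c-q^\star-2.5$. Write $x=\Sc/(1+\Ip)$. We claim that
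\begin{equation}\label{eq:claim}
R_c-q^\star\le\log\tfrac43+\log(1+\tfrac34x),\qquad R_c-q^\star\le u+1+\log(1+\Gamma_0).
\end{equation}
There are two cases.
\begin{itemize}
\item If $q^\star=q+1$, use \eqref{o6} and \eqref{o8}, together with $(1+\sqrt x)^2\le\frac73(1+\frac34x)$ and $(1+\sqrt{\Gamma_0})^2\le2(1+\Gamma_0)$.
\item If $q^\star=\log(1+\Ec)$, use \eqref{o5}, \eqref{o7} and Lemma~\ref{lem:alg}. They give $R_c-q^\star\le\log(1+x)$ and $R_c-q^\star\le u+\log(2+\Gamma_0)$.
\end{itemize}
Since $\log\frac43<\frac12$, the first bound in \eqref{eq:claim} proves \eqref{i3}. The second, with \eqref{eq:w}, proves \eqref{i4}.

Suppose $r_1>0$, so that $r_1\le q^\star-2$. We have
\[
I(U;F,G_c)=\log(1+\Ec)-\log\Big(1+\frac{\Ec}{1+\Ec}\Big)>\log(1+\Ec)-1 .
\]
Hence $v>\log(1+\Ec)-q^\star\ge0$, which is \eqref{i5}. Whether or not $r_1>0$,
\begin{equation}\label{eq:v}
v\ge\log(1+\Ec)-q-1 .
\end{equation}

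\subsubsection{The primary rate}
Let $e=(1,\rho_p^*)^T$. The covariance of $(Z_p,Z_f)$ is $\Sigma=ee^\dagger+\operatorname{diag}(0,\sigma_p^2)$. Given $V$, the pair $(Y_p,\hat F)$ observes $X_p$ in a noise of covariance
\[
\Sigma+\Ic P\,ee^\dagger+\operatorname{diag}(0,\sigma_p^2)\preceq2\Sigma .
\]
Its signal-to-noise ratio is therefore at least $\Ep/2$. By \eqref{eq:v}, \eqref{o1} and \eqref{o2},
\[
\Phi(Y_p,\hat F,V)\ge\min\{A_1-1,\ A_2-q-2\}\ge R_p-2 .
\]
Next, \eqref{eq:v} gives
\[
\Phi(Y_p)\ge\min\{A_3-1,\ A_4-q-2\}-\log(1+\Ic).
\]
We also have $[\chi]^+\ge\log(1+\Ic)-u-2.5-\epsilon$. For $\Ic\ge3$ this holds because $\eta=1$ and $\Ic P<1$. For $\Ic<3$ the right side is negative. Adding the last two bounds and using \eqref{o3} and \eqref{o4},
\[
\Phi(Y_p)+[\chi]^+\ge R_p-4.5-\epsilon .
\]
Theorem~\ref{th:inner} and $\epsilon\to0$ complete the proof. \hfill$\blacksquare$

\subsection{Discussion}
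Output feedback to the CTx from either destination is a special case of Theorem~\ref{th:gap}: take $h_f=h_{kp}$ and $\rho_k=1$. Noisy feedback is covered in the same way. The next two corollaries concern the opposite extreme $\Cc=0$, where the CTx hears nothing of the primary signal.

For $\Sp=\Sc=\mathsf S$, the generalized degrees of freedom $\mathsf d$ is the limit of the sum-capacity divided by $2\log\mathsf S$ as $\mathsf S\to\infty$.

\begin{corollary}\label{cor:gdof}
Let $\Cc=0$, $\rho_p=0$, $\Ip=\Ic=\mathsf S^\alpha$ and $\sigma_c^2=\mathsf S^{-\mu}$, with $0<\alpha<1$ and $\mu\ge0$. Then
\[
\mathsf d=\tfrac12\min\big\{2-\alpha,\ \max\{1,2\alpha+\mu\}+[1-2\alpha]^+\big\}.
\]
\end{corollary}
\begin{IEEEproof}
After division by $\log\mathsf S$, the constants $A_1,\dots,A_8$ tend to
\[
1,\quad\max\{1,\alpha+\mu\},\quad1,\quad\max\{1,2\alpha+\mu\},\quad1,\quad1-\alpha,\quad1-\alpha,\quad[1-2\alpha]^+ .
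\]
The upper bound comes from $A_3+A_7$ and $A_4+A_8$. It is met in \eqref{eq:O} with normalized parameters $u=q=\min\{\alpha,1-\alpha\}$. Now apply Theorem~\ref{th:gap}.
\end{IEEEproof}

For $\mu=0$ this is the W-curve of the non-cooperative IC \cite{etw}. For $\mu\ge1-\alpha$ it is the V-curve $1-\alpha/2$ of non-causal cognition. At $\alpha=1/2$, for example, $\mathsf d$ grows from $1/2$ to $3/4$. These channels satisfy the noise assumptions of \cite[Theorem 1]{ctk}. So even in that class, no formula in the gains alone can approximate the capacity to within a constant.

\begin{corollary}\label{cor:rank}
If $|\rho_p|=|\rho_c|=1$ and $a_pa_c\delta_1\ne0$, then the rectangle $R_p\le1+\log(1+\Sp+\Ic)$, $R_c\le\log(1+\Sc)$ is an outer bound that is achievable to within $4.5$ bits.
\end{corollary}
\begin{IEEEproof}
Here $A_1=A_2=A_4=A_7=\infty$, so \eqref{eq:poly} is this rectangle.
\end{IEEEproof}

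The condition holds for generic gains, also when $\Cc=0$. The sum prelog of $2$, obtained in \cite{glsw} with feedback to both sources, therefore needs only one source to observe the noise.

\section{Conclusions}\label{sec:concl}
The capacity region of the GCCIC is within $4.5$ bits per user of the polygon \eqref{eq:poly}, for all gains and all noise correlations. Two questions are left open. One is whether the gap can be reduced to $1$ bit, as for the non-cooperative and non-causal channels. The other is whether a constant gap holds under arbitrary correlation when both sources overhear each other. Our strategy does not cover that case, because it relies on the PTx knowing its whole input in advance.

\appendices

\section{Sampling Gaussian vectors with prescribed hashes}\label{app:hash}
Fix a small $\Delta>0$. For $x\in\mathbb C^n$, let $\lfloor x\rceil\in\mathbb Z^{2n}$ be obtained by rounding the real and imaginary parts of $x/\Delta$. A {\it hash of level $L$} is the random map
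\[
\phi(x)=\langle g,\lfloor x\rceil\rangle\bmod M .
\]
Here $M$ is the least prime above $(\pi eL/\Delta^2)^n$, and $g$ is uniform on $\mathbb Z_M^{2n}$. We take $\Delta^2<L$, so $M$ grows exponentially in $n$. By Bertrand's postulate, $M\le2\lceil(\pi eL/\Delta^2)^n\rceil$. For large $n$, two vectors with distinct roundings, both having entries bounded by $n$, have the same hash with probability $1/M$.

The following is a variant of the leftover hash lemma \cite{hill}.

\begin{lemma}\label{lem:sample}
Let $\Xi$ consist of $n$ i.i.d.\ copies of a Gaussian vector. Let $\Lambda_1,\dots,\Lambda_m\in\mathbb C^n$ be obtained by applying fixed linear forms to each copy. Let $\ell$ be independent of $\Xi$ and uniform on $[1:\lceil2^{nR}\rceil]$.

Let $\phi_1,\dots,\phi_m$ be independent hashes of levels $L_1,\dots,L_m$, and let $\mathbb G=\prod_k\mathbb Z_{M_k}$. Let $\omega$ be an independent table of i.i.d.\ uniform elements of $\mathbb G$. Put $H=(\phi_k(\Lambda_k))_k+\omega(\ell)$. Suppose that, with per-letter covariances,
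\begin{equation}\label{eq:cond}
\sum_{k\in\mathcal S}\log L_k<R+\log\det\Cov(\Lambda_{\mathcal S})\qquad\text{for all nonempty }\mathcal S\subseteq[1:m].
\end{equation}
Then there is a randomized rule that takes $(\phi,\omega)$ and a target $s\in\mathbb G$, outputs a value of $(\Xi,\ell)$, and has the following properties. We say that the output {\it hits} if its value of $H$ equals $s$.
\begin{enumerate}
\item Let $s$ be uniform and independent of $(\phi,\omega,\mathcal D)$, where $\mathcal D$ is any other data. Then the output has exactly the law of $(\Xi,\ell)$ and is independent of $(\phi,\omega,\mathcal D)$. It hits with probability tending to $1$ as $n\to\infty$.
\item For fixed $(\phi,\omega,s)$, the output hits and lies in a set $\mathcal A$ with probability at most $|\mathbb G|\Pr[(\Xi,\ell)\in\mathcal A,\ H=s]$.
\end{enumerate}
If $R=0$, the table is only a shift and may be omitted.
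\end{lemma}

\begin{IEEEproof}
The per-letter entropy $H_{\mathcal S}$ of $\lfloor\Lambda_{\mathcal S}\rceil$ is at least $\log\det(\pi e\Cov(\Lambda_{\mathcal S})/\Delta^2)$. Let $\mathcal T$ be the event that all rounded entries are bounded by $n$ and that, for every $\mathcal S$, the value of $\lfloor\Lambda_{\mathcal S}\rceil$ has probability at most $2^{-n(H_{\mathcal S}-\epsilon)}$. Then $\Pr[\mathcal T]\to1$.

Let $p$ be the law of $H$ given $(\phi,\omega)$, and let $p_{\mathcal T}$ be its part arising from $\mathcal T$. Take two independent samples in $\mathcal T$. If their indices $\ell$ differ, they collide with probability $1/|\mathbb G|$. If their indices agree and their roundings agree exactly on $\mathcal S$, they collide with probability $\prod_{k\in\mathcal S}M_k/|\mathbb G|$. Hence
\[
|\mathbb G|\,\mathbb E\|p_{\mathcal T}\|_2^2-\Pr[\mathcal T]^2\le\sum_{\mathcal S\ne\emptyset}2^{-n(R+H_{\mathcal S}-\epsilon)}\prod_{k\in\mathcal S}M_k .
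\]
By \eqref{eq:cond}, the right side vanishes for small $\epsilon$. By Cauchy--Schwarz, the left side bounds the mean squared $L^1$ distance between $p_{\mathcal T}$ and the constant $\Pr[\mathcal T]/|\mathbb G|$. So the expected total variation distance from $p$ to the uniform law vanishes.

The rule keeps $s'=s$ with probability $\min\{1,|\mathbb G|p(s)\}$. Otherwise it draws $s'$ from the normalized measure $[p-1/|\mathbb G|]^+$. It then draws $(\Xi,\ell)$ from its conditional law given $H=s'$. If $s$ is uniform, this is a maximal coupling and $s'$ has law $p$, which proves 1). A hit occurs only when $s$ is kept, which proves 2).
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:inner}}\label{app:scheme}
Transmission uses frames $t\in[0:B]$. Each frame has blocks $b\in[0:B]$ of $n$ symbols. Layer $j$ is present only if $r_j>0$, and everything that refers to an absent layer is dropped. If $\Ec=0$, then $U=0$ and it is dropped too.

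We fix $B$ and small constants $\Delta\ll\epsilon\ll\gamma$, and let $n\to\infty$. All hashes, dithers, tables, codebooks and random seeds are drawn independently and revealed to all nodes.

\subsection{Linear identities}
Let $K_0=\sqrt{(1+\Ip)/\nu_0}$ and $K_1=1/\sqrt{2\nu_1}$. A superscript $-$ denotes the preceding block of the same frame. Introduce independent auxiliary variables $D_0,D_0'\sim\CN(0,1+\Ip)$ and $D_1'\sim\CN(0,\frac12)$, and let $D_1=0$. These are never transmitted. For $b\ge1$ define
\begin{align*}
\Lambda_j^{\rm new}&=h_{cc}V+D_j,&\Lambda_j^{\rm old}&=-K_j(h_{cc}V^-+\kappa_j\hat F^-),\\
\Lambda_j^{\rm pr}&=h_{cc}V'-K_j\delta_jV'^-+D_j',&\Theta_p&=h_{cp}X_p-K_1a_cX_p^- .
\end{align*}
In every block,
\[
Y_c=(h_{cc}V+\kappa_j\hat F)+\delta_jV'+\big(T_p-\kappa_j(F+Q)\big).
\]
With \eqref{eq:nu0} and \eqref{eq:nu1}, this gives under the reference law
\begin{align}
\Lambda_0^{\rm new}+\Lambda_0^{\rm old}+\Lambda_0^{\rm pr}&=Y_c-K_0Y_c^-+\xi_0,&\Var\xi_0&=4(1+\Ip),\label{eq:id0}\\
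\Lambda_1^{\rm new}+\Lambda_1^{\rm old}+\Lambda_1^{\rm pr}+\Theta_p&=Y_c-K_1Y_c^-+\xi_1,&\Var\xi_1&=2,\label{eq:id1}
\end{align}
where
\begin{align*}
\xi_0&=D_0+D_0'-T_p+K_0\big(T_p-\kappa_0(F+Q)\big)^-,\\
\xi_1&=D_1'-Z_c+K_1(N_c-\rho_cQ)^- .
\end{align*}

Choose $\theta>0$ with $\theta^2\Var(U|F,G_c)=2$. Write the least-squares estimate of $\theta U$ from $(F,G_c)$ as $\zeta G_c+\zeta'F$. The CTx can compute $\Theta_c:=\zeta(h_{cc}X_c+\rho_cF)-\zeta'F$ at the end of each block. By \eqref{eq:G},
\begin{equation}\label{eq:id2}
\theta U+\Theta_c=\zeta Y_c+\xi_2,\qquad\Var\xi_2=2 .
\end{equation}

For each $t\in[0:B+1]$, each $b$ and each $j$, draw a hash $\phi_{t,b,j}$ of level $L_j$ and modulus $M_j$, where
\[
L_0=4(1+\Ip)2^{r_0+\gamma},\qquad L_1=4\cdot2^{r_1+\gamma}.
\]
Draw also uniform dithers $d_{t,b}\in\mathbb Z_{M_1}$ and $d'_{t,b,j}\in\mathbb Z_{M_j}$.

\subsection{Encoding}
\paragraph*{The PTx}
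The PTx has a message $m_t\in[1:2^{n(B+1)R_p}]$ for each frame. It computes its inputs before transmission, in the order $t=B,B-1,\dots,0$.

For each block and each possible message, it uses Lemma~\ref{lem:sample} with a separate seed to draw $U(t,b)$, aiming at
\begin{equation}\label{eq:encP}
\phi_{t+1,b,1}\big(\theta U(t,b)\big)+\phi_{t+1,b,1}\big(\Theta_p(t+1,b)\big)=d_{t+1,b}.
\end{equation}
Here $\Theta_p(t+1,b)$ comes from the input already chosen for frame $t+1$. It is taken as $0$ if $b=0$ or $t=B$. Condition \eqref{eq:cond} holds because
\begin{equation}\label{eq:vL}
\log(\theta^2\Var U/L_1)=v-\gamma>0 .
\end{equation}
If layer $1$ is absent, $U(t,b)$ is an ordinary Gaussian codeword. Each message also has an independent Gaussian codeword $U'(t,b)$. The PTx sends $U+U'$ for the actual message.

\paragraph*{The CTx}
For $t,b\ge1$, layer $j$ carries a message from $[1:2^{nr_j}]$. Each possible message has an independent uniform label in $\mathbb Z_{M_j}$. Let $\psi_{t,b,j}$ be the label of the actual message.

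Fix $\hat R=I(\hat F;F+\lambda V')+\gamma$. Frame $t$ is governed by an index $i=(\ell,J_{t-1})$. Here $\ell\in[1:\lceil2^{nBw}\rceil]$, and $J_{t-1}$ lists the $B+1$ quantization indices of the previous frame ($J_{-1}$ is empty). Every value of $i$ has its own uniform table entries $\omega_{t,b,j}(i)\in\mathbb Z_{M_j}$, its own seeds for Step 2, and its own codebooks for Step 3.

{\it Step 1 (before the frame).} Using Lemma~\ref{lem:sample} with $R=Bw$, the CTx draws $\ell$ and all the vectors $V'$ and $D_j'$ of the frame. It aims at
\begin{equation}\label{eq:enc1}
\phi_{t,b,j}(\Lambda_j^{\rm pr})+\omega_{t,b,j}(i)+\mathbf 1\{j=1\}\,\phi_{t,b,1}\big(\Theta_c(t-1,b)\big)=\psi_{t,b,j}+d'_{t,b,j}
\end{equation}
for all $b\ge1$ and all $j$. In frame $0$, the terms with $\Theta_c$ and $\psi$ are omitted.

To check \eqref{eq:cond}, apply the chain rule in the order $b=B,\dots,1$. Condition the forms of block $b$ on $V'(b),\dots,V'(B)$ and on the $D_j'$ of later blocks. These determine the forms of the later blocks. The conditional covariance determinants for the layer sets $\{0\}$, $\{1\}$ and $\{0,1\}$ are
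\[
(1+\Ip)(1+\eta\Gamma_0),\qquad\tfrac12(1+\eta\Gamma_1),\qquad\tfrac12(1+\Ip)(1+\eta\Gamma_0+\eta\Gamma_1).
\]
By \eqref{i2} and \eqref{i4}, each of them, multiplied by $2^w$, exceeds the product of the corresponding levels. Multiplying over the blocks that meet $\mathcal S$, and using $w\ge0$, gives \eqref{eq:cond}.

{\it Step 2 (before block $b$).} For $b=0$, $V$ is a Gaussian codeword indexed by $i$. For $b\ge1$, the CTx knows $\Lambda_j^{\rm old}$. It uses Lemma~\ref{lem:sample} to draw $(V,D_0)$, aiming at
\begin{equation}\label{eq:enc2}
\phi_{t,b,j}(\Lambda_j^{\rm new})+\phi_{t,b,j}(\Lambda_j^{\rm old})=\omega_{t,b,j}(i)\qquad\text{for all }j .
\end{equation}
Since $\Var V\ge3/4$, the three determinants are at least
\[
1+\Ip+\tfrac34\Sc,\qquad\tfrac34\Sc,\qquad\tfrac34(1+\Ip)\Sc .
\]
So \eqref{eq:cond} follows from \eqref{i1} and \eqref{i3}. The CTx sends $V+V'$.

{\it Step 3 (after block $b$).} The CTx quantizes $F+\lambda V'$ to a word $\hat F$. The codebook has $2^{n\hat R}$ words drawn i.i.d.\ from the reference law of $\hat F$. We use the soft-covering lemma \cite{cuff} in the following form. For an i.i.d.\ source and a codebook rate above the mutual information of the test channel, the likelihood encoder produces a source--word pair whose law converges in total variation to the i.i.d.\ law of the test channel.

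\paragraph*{Law of the signals}
Every use of Lemma~\ref{lem:sample} has a uniform target that is independent of the hashes and of the signals generated before it. In \eqref{eq:encP} and \eqref{eq:enc1}, this is due to the dithers. In particular, the output of Step 1 is independent of the table $\omega$. The entries $\omega_{t,b,j}(i)$ at the selected index are thus still independent and uniform, which gives the claim for \eqref{eq:enc2}.

Part 1) of the lemma and soft covering now give three facts.
\begin{itemize}
\item The signals actually used are i.i.d.\ with the reference law, up to a vanishing total variation distance.
\item Equations \eqref{eq:encP}--\eqref{eq:enc2} all hold with probability tending to $1$.
\item The actual signals and indices of frame $t$ are jointly independent of the hashes. They are also independent of the tables, seeds and codebooks of the messages and indices not used in that frame.
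\end{itemize}

\subsection{Decoding at the CRx}
Fix $t,b\ge1$. For layer $0$, add \eqref{eq:enc1} and \eqref{eq:enc2}. For layer $1$, also add \eqref{eq:encP} for frame $t-1$. The table entries cancel, leaving
\[
\langle g_{t,b,j},z\rangle=\psi_{t,b,j}+\text{known dithers}\pmod{M_j},
\]
where $z$ is a sum of at most six rounded vectors. By \eqref{eq:id0}--\eqref{eq:id2}, and up to a rounding error of norm at most $5\Delta\sqrt n$, the vector $\Delta z$ equals
\begin{align*}
&Y_c-K_0Y_c^-+\xi_0&&\text{for }j=0,\\
&Y_c-K_1Y_c^-+\zeta Y_c(t-1,b)+\xi_1+\xi_2(t-1,b)&&\text{for }j=1 .
\end{align*}
The noises $\xi_1$ and $\xi_2$ come from different frames and are independent. The total noise variance in layer $j$ is therefore $s_j:=L_j2^{-r_j-\gamma}$.

With probability tending to $1$, the vector $\Delta z$ lies in a ball of radius $(1+\epsilon)\sqrt{ns_j}$ whose center the CRx knows. By a volume comparison, this ball contains at most $\big(\pi es_j(1+2\epsilon)^2/\Delta^2\big)^n$ points of $\Delta\mathbb Z^{2n}$.

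The CRx looks for the unique message whose label is consistent with one of these points. A wrong label is uniform and independent of the points, hashes and dithers. So the probability that some wrong message is consistent is at most
\[
2^{nr_j}(s_j/L_j)^n(1+2\epsilon)^{2n}=2^{-n\gamma}(1+2\epsilon)^{2n}\to0 .
\]

\subsection{Decoding at the PRx}
Call a tuple of vectors {\it typical} if, for every sub-tuple, the normalized negative log-density under the reference law is within $\epsilon$ of the entropy.

Suppose first that $\chi>0$, so that $\Ic>0$. After the last frame, the CTx sends $J_B$ to the PRx in $O(nB)$ extra channel uses, while the PTx is silent. The PRx then decodes the frames backward.

When it reaches frame $t$, the PRx knows $J_t$ and $X_p(t+1,\cdot)$. For any candidate $(m,i)$, it can therefore regenerate $(U,X_p)$ from $m$ and $(V,\hat F)$ from $i$. It accepts the candidate if, in every block, \eqref{eq:encP} holds and $(U,X_p,V,\hat F,Y_p)$ is typical. The true pair is accepted with probability tending to $1$. Decoding $i$ supplies $J_{t-1}$ for the next step. We bound the probability of accepting a wrong pair when the side information is correct.

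\paragraph*{A wrong message}
Let $O$ be either $Y_p$ or the true $(Y_p,\hat F,V)$. Consider the event that the true $U$ is typical and satisfies \eqref{eq:encP} in every block. On this event, a wrong candidate $\bar U$ satisfies \eqref{eq:encP} only if $\phi(\theta\bar U)=\phi(\theta U)$.

Condition on the true signals and the hashes. By part 2) of Lemma~\ref{lem:sample}, the probability that $\bar U$ hits and is typical with $O$ in all blocks is at most
\[
\prod_bM_1\Pr\big[(\tilde U,O)\text{ typical},\ \phi_{t+1,b,1}(\theta\tilde U)=\phi_{t+1,b,1}(\theta U)\big],
\]
where $\tilde U$ is an independent Gaussian vector with the law of $U$.

The hashes are independent of each other and of the true signals, so each factor can be averaged separately. Typical vectors have entries of size $O(\sqrt n)$. Each averaged factor is thus at most
\begin{align*}
&\Pr[(\tilde U,O)\text{ typical}]+M_1\Pr\big[\tilde U\text{ typical},\ \lfloor\theta\tilde U\rceil=\lfloor\theta U\rceil\big]\\
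&\qquad\le2^{-n(I(U;O)-3\epsilon)}+M_1(\Delta/\theta)^{2n}2^{-n(h(U)-\epsilon)} .
\end{align*}
By \eqref{eq:vL}, the last term is $2^{-n(v-O(\gamma))}$. If layer $1$ is absent, only the first term appears.

The independent codeword $\bar U'$ then completes a typical tuple with probability at most $2^{-n(I(X_p;O|U)-4\epsilon)}$. Altogether, a given wrong message passes with $O$ in all blocks with probability at most $2^{-n(B+1)(\Phi(O)-O(\gamma))}$.

\paragraph*{A wrong index}
A wrong index has fresh codebooks and fresh uniform targets. By part 1) of Lemma~\ref{lem:sample}, its vectors $(\bar V,\bar F)$ are i.i.d.\ with the reference law of $(V,\hat F)$, under which $V$ and $\hat F$ are independent. They are also independent of $Y_p$ and of all candidates for $(U,X_p)$. So they complete a typical tuple in all blocks with probability at most $2^{-n(B+1)(I(V,\hat F;X_p,Y_p)-3\epsilon)}$.

There are at most $2^{n(B+1)(w+\hat R)+O(1)}$ indices. Moreover,
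\[
\hat F-h_fX_p-\rho_p^*(Y_p-h_{pp}X_p-h_{pc}V)=Z_f-\rho_p^*Z_p+Q .
\]
The right side has variance $2\sigma_p^2$ and is independent of $(X_p,V,Y_p)$. Hence
\[
I(V,\hat F;X_p,Y_p)-\hat R-w=I(V;Y_p|X_p)-1-w-\gamma=\chi-\gamma .
\]

\paragraph*{Union bound}
The three error events are a wrong message only, a wrong index only, and both wrong. Their probabilities vanish, respectively, if
\[
R_p<\Phi(Y_p,\hat F,V)-O(\gamma),\qquad0<\chi-O(\gamma),\qquad R_p<\Phi(Y_p)+\chi-O(\gamma).
\]
If $\chi\le0$, the PRx ignores the indices and tests only \eqref{eq:encP} and the typicality of $(U,X_p,Y_p)$. This succeeds for $R_p<\Phi(Y_p)-O(\gamma)$. If the claimed value of $R_p$ is $0$, the PTx has a single message and the PRx has nothing to decode.

\subsection{Power constraint and limits}
Both inputs have unit variance. Append a fraction $\epsilon$ of silent channel uses, and let each source fall silent if it is about to exceed its energy budget. By the law of large numbers, this happens with vanishing probability. The power constraints now hold for every realization of the shared randomness, so we can fix one realization with small error probability. Letting $\gamma\to0$ and $B\to\infty$ proves Theorem~\ref{th:inner}. \hfill$\blacksquare$

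\section{Perfectly correlated noises}\label{app:sing}
Suppose $|\rho_p|=1$ or $|\rho_c|=1$. For $\tau>0$, replace each $Y_k$ by $(Y_k+\sqrt\tau Z_k'')/\sqrt{1+\tau}$, with fresh independent noises $Z_k''\sim\CN(0,1)$. Both correlations of this degraded channel have modulus less than $1$, so Theorems~\ref{th:outer} and~\ref{th:gap} hold for it.

As $\tau\to0$, its constants $A_1,\dots,A_8$ converge in $[0,\infty]$ to those of the original channel. Indeed, its value of $\mathsf E_k$ is $\Cc+|a_k|^2/(\sigma_k^2+\tau)$. Its $\delta_j$ and $\nu_j$ differ from the original ones by $O(\tau)$, and its $\nu_j$ is at least $\tau/(1+\tau)$. So its $\Gamma_j$ converges too, also in the case $0/0$.

For achievability, multiply a point of $\mathcal O$ by any factor in $(0,1)$. For small $\tau$, the result satisfies \eqref{eq:poly} for the degraded channel. Any code for the degraded channel can be used on the original one. Theorem~\ref{th:gap} follows by closure.

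For the converse, fix a code of length $N$ for the original channel. Given the messages, $Y_k^N$ has a density, because each symbol contains fresh noise of unit variance. Translations and dilations act continuously on $L^1$. So the degraded output converges to $Y_k^N$ in total variation as $\tau\to0$.

We can therefore choose $\tau_N\to0$ so that the error probabilities of the code grow by at most $1/N$ on the degraded channel. The proof of Theorem~\ref{th:outer} gives \eqref{eq:poly} for that channel, up to vanishing Fano terms. Letting $N\to\infty$ gives \eqref{eq:poly} for the original channel. \hfill$\blacksquare$

\end{document}
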